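\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tX}{\widetilde X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Homotopy type of planar continua by a minimax formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from first principles, of Kent's theorem that two maps from a Peano continuum into a planar or one-dimensional Peano continuum are homotopic whenever they induce conjugate homomorphisms of fundamental groups. The homotopy is defined by one minimax formula, and no canonical representatives of path classes are needed. Together with the known realization of homomorphisms by maps, this yields Kent's classification of such continua up to homotopy equivalence.
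\end{abstract}

\maketitle

\section{Introduction}

Whitehead's work \cite{Whitehead} shows that the fundamental group is a complete homotopy invariant of aspherical CW-complexes. Maps and homotopies between such complexes are built one cell at a time, a method that is unavailable in spaces with arbitrarily small essential loops. Eda \cite{Eda02,Eda10} nevertheless obtained the same conclusion for one-dimensional Peano continua, and Kent \cite{Kent} extended it to include the planar ones. The purpose of this note is to simplify the proof of Kent's result.

\begin{thm}[Kent]\label{B}
Two Peano continua, each of which is planar or one-dimensional, are homotopy equivalent if and only if their fundamental groups are isomorphic.
\end{thm}

Earlier work of Eda, Conner, and Kent, stated below as Theorem \ref{realization}, supplies maps in both directions. As in \cite{Kent}, we take that work as given. The problem solved in \cite{Kent} is to homotope the two composites to the identity maps, and this is done by the next theorem.

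\begin{thm}[Kent]\label{A}
Two maps from a Peano continuum into a planar or one-dimensional Peano continuum are homotopic if and only if the homomorphisms they induce on fundamental groups agree up to a change of base point.
\end{thm}

We prove this from first principles as Theorem \ref{homotopic maps}. In particular the following fact is a consequence of the argument, not an ingredient.

\begin{cor}\label{aspherical}
Every subset of the plane and every one-dimensional metric space is aspherical.
\end{cor}

Corollary \ref{aspherical} is due to Curtis and Fort \cite{CF} in dimension one, and to Zastrow in the plane; see Cannon, Conner, and Zastrow \cite{CCZ}. Before \cite{Kent}, a preprint of Fabel \cite{Fabel} treated Theorem \ref{A} for based maps from a planar Peano continuum to an arbitrary planar set, using the CAT(0) geometry of polygonal discs. Kent's proof chooses in each path class a representative minimizing the total oscillation of \cite{CCZ}, and shows that these representatives exist, are unique, and vary continuously. It draws on reduced paths, on the shape injectivity of planar sets, and on the delineation map and Mapping Analysis Lemma of Cannon and Conner \cite{CC}.

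We use none of these tools, because we select points instead of paths. Let $b$ be a point and $S$ a connected set in the space of path classes of the target $X$. A \emph{barrier} is a closed connected set that meets $S$ and cannot be avoided in going from $b$ to $S$. Any two barriers intersect. If $X$ is planar, one barrier lies over a thin vertical strip and another over a thin horizontal strip, so the barriers single out a point of $X$. In a one-dimensional space a single small barrier does the same. This point, the \emph{gate}, is given by a minimax formula that makes it a $1$-Lipschitz function of $(b,S)$. To move from $f(y)$ to $g(y)$, we place $b$ over $g(y)$ and let $S$ grow from a point over $f(y)$ until it contains $b$.

Several ingredients are borrowed. The space of path classes in Section \ref{classes} is the one studied by Fischer and Zastrow \cite{FZ}, and cutting a planar set into parallel strips is a coarse form of the delineation in \cite{CC}. Evaluating a function by a minimax over pairwise intersecting sets is familiar from superextensions \cite{vanMill} and from the simple quasi-states of Aarnes \cite{Aarnes}, which can be computed on trees of level sets \cite{DZ}. Obtaining a homotopy from nearest point maps onto growing sets is a device of abstract convexity \cite{vanMill,vdV}. Our contribution is to observe that the minimax point lies in $X$ and that this is enough to prove Theorem \ref{A}.

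\section{Definitions and the space of path classes}\label{classes}

\begin{defn}
Maps are continuous and $I=[0,1]$. We write $B_\epsilon(a)$ for an open ball, $\cN_\epsilon(A)=\bigcup_{a\in A}B_\epsilon(a)$, and $\cl(A)$ for the closure of $A$. For a path $\alpha$, we write $[\alpha]$ for its homotopy class relative to endpoints, $\overline\alpha$ for its reverse, and $\diam\alpha$ for the diameter of its image.

A \emph{Peano continuum} is a compact, connected, locally path connected metric space. A cover has \emph{order at most two} if no point lies in three of its members. \emph{One-dimensional} means of covering dimension at most one. Thus a compact one-dimensional metric space has open covers of order at most two by sets of arbitrarily small diameter.
\end{defn}

\begin{defn}
Let $X$ be a metric space with base point $x_0$. Let $\tX$ be the set of classes of paths starting at $x_0$, and let $p:\tX\to X$ send a class to its terminal point. If $a=[\alpha]\in\tX$ and $\gamma$ is a path starting at $p(a)$, put $a\cdot\gamma=[\alpha*\gamma]$. We topologize $\tX$ by the pseudometric
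\[
d(a,b)=\inf\{\diam\gamma\mid a\cdot\gamma=b\}.
\]
A function of the form $t\mapsto a\cdot\gamma|_{[0,t]}$ is called a \emph{lifted path}.
\end{defn}

The map $p$ is $1$-Lipschitz, and $\pi_1(X,x_0)$ acts on $\tX$ on the left by isometries that preserve $p$. Any two points of $\tX$ are joined by a lifted path, and reverses and concatenations of lifted paths are lifted paths. We will not need to know whether $\tX$ is Hausdorff, or whether all of its paths are lifted paths.

\begin{lem}\label{lifts}
Lifted paths are continuous, and closed lifted paths are nullhomotopic in $\tX$. Open balls in $\tX$ are path connected, and any two points of a connected open set $V\subset\tX$ are joined by a lifted path in $V$.
\end{lem}

\begin{proof}
Let $h$ be a map from $I$ or $I\times I$ to $X$ with $h(0)=p(a)$. Put $\tilde h(z)=a\cdot h|_{[0,z]}$, where $[0,z]$ is the straight segment. The domain is convex, so $\tilde h(z')=\tilde h(z)\cdot h|_{[z,z']}$. Hence $d\bigl(\tilde h(z),\tilde h(z')\bigr)\leq\diam h([z,z'])$ and $\tilde h$ is continuous. In particular lifted paths are continuous. If $a\cdot\gamma=a$, then $\gamma$ is a nullhomotopic loop. Taking for $h$ a nullhomotopy of $\gamma$ relative to endpoints, we get a nullhomotopy $\tilde h$ of the lifted path.

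If $d(a,b)<\epsilon$, then $b=a\cdot\gamma$ with $\diam\gamma<\epsilon$, and the corresponding lifted path stays in $B_\epsilon(a)$. So balls are path connected, and being joined by a lifted path in $V$ is an equivalence relation on $V$ with open classes.
\end{proof}

\begin{defn}
Given an open cover $\cU$ of $X$, let $\cV$ be the set of all components of the sets $p^{-1}(U)$, $U\in\cU$. By Lemma \ref{lifts} it is an open cover of $\tX$. Let $\Gamma$ be the graph with vertex set $\cV$ in which two distinct members are adjacent when they intersect. For $C\subset\tX$, let $\Gamma(C)$ be the subgraph spanned by the members that meet $C$.
\end{defn}

\begin{lem}\label{tree}
If $\cU$ has order at most two, then $\Gamma$ is a tree, and $\Gamma(C)$ is a subtree for every nonempty connected set $C\subset\tX$.
\end{lem}

\begin{proof}
If the vertices of $\Gamma(C)$ fell into two nonempty classes with no edge between them, the unions of the two classes would disconnect $C$. So $\Gamma(C)$ is connected, and so is $\Gamma=\Gamma(\tX)$.

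Suppose that distinct vertices $V_1,\dots,V_k$, $k\geq3$, form a cycle. With indices modulo $k$, choose $a_j\in V_j\cap V_{j+1}$ and join $a_{j-1}$ to $a_j$ by a lifted path in $V_j$. These paths form a closed lifted path $\lambda$. Glue the sets $V\times\{0,1\}$, $V\in\cV$, over the pairwise intersections, exchanging the two sheets over $V_1\cap V_2$ and nowhere else. No point lies in three members of $\cV$, so the result is a two-sheeted covering space of $\tX$. In going around $\lambda$ we change sheets exactly once. Thus $\lambda$ is essential, contrary to Lemma \ref{lifts}.
\end{proof}

\section{The gate function}\label{gates}

In this section $X$ is a compact metric space that is planar or one-dimensional. We regard $X$ as a subset of $E$, where $E=\mathbb R^2$ in the first case and $E=\ell^\infty$ in the second. (The distances to the terms of a dense sequence embed $X$ in $\ell^\infty$.) In both cases we use the supremum norm. The coordinates $p_i:\tX\to\mathbb R$ of $p$ are then $1$-Lipschitz and uniformly bounded.

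\begin{defn}
Let $b\in\tX$ and let $S\subset\tX$ be nonempty and connected. A \emph{bridge} for $(b,S)$ is a connected subset of $\tX$ that contains $b$ and meets $S$. A \emph{barrier} for $(b,S)$ is a closed connected subset of $\tX$ that meets $S$ and meets every bridge; $\tX$ itself is one. The \emph{gate} of $(b,S)$ is the point $G(b,S)\in E$ with coordinates
\[
G_i(b,S)=\inf\bigl\{\,\sup p_i(L)\mid L\text{ is a barrier for }(b,S)\bigr\}.
\]
\end{defn}

For example, if $X=\tX$ is a finite tree and $S$ is a subtree, the gate is the point of $S$ nearest to $b$.

\begin{lem}\label{linked}
Any two barriers for $(b,S)$ intersect. Consequently every barrier $L$ satisfies
\begin{equation}\label{between}
\inf p_i(L)\leq G_i(b,S)\leq\sup p_i(L)\quad\text{for all }i.
\end{equation}
\end{lem}

\begin{proof}
Let $L$ and $L'$ be barriers. Follow a path from $b$ to $S$ until it first meets the closed set $L\cup L'$, say at a point $c\in L$, and let $A$ be the set traced out. Then $A\cup L$ is a bridge, so it meets $L'$. Since $A\cap L'\subset\{c\}\subset L$, it follows that $L$ meets $L'$.

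Hence $\inf p_i(L)\leq\sup p_i(L')$ for every barrier $L'$, which gives the first inequality. The second holds by definition.
\end{proof}

\begin{lem}\label{thin}
If $\cU$ is an open cover of $X$ of order at most two, then there are a barrier $L$ for $(b,S)$ and a member $U\in\cU$ with $p(L)\subset\cl(U)$.
\end{lem}

\begin{proof}
We use Lemma \ref{tree}. Choose $V_0\in\cV$ containing $b$, and let $V$ be the vertex of the subtree $\Gamma(S)$ nearest to $V_0$. If $C$ is a bridge, the subtree $\Gamma(C)$ contains $V_0$ and a vertex of $\Gamma(S)$, so it contains $V$. Thus $V$ meets $S$ and every bridge, and we may take $L=\cl(V)$.
\end{proof}

\begin{prop}\label{gate}
The gate function has the following properties.
\begin{enumerate}[(i)]
\item\label{inX} $G(b,S)\in X$.
\item\label{ends} $G(b,\{a\})=p(a)$, and $G(b,S)=p(b)$ if $b\in S$.
\item\label{invariant} $G(ub,uS)=G(b,S)$ for all $u\in\pi_1(X,x_0)$.
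\item\label{lipschitz} If $d(b,b')<\epsilon$, $S\subset\cN_\epsilon(S')$, and $S'\subset\cN_\epsilon(S)$, then $\|G(b,S)-G(b',S')\|\leq\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{inX}) Let $\epsilon>0$. Since $X$ is closed in $E$, it suffices to find $c\in\tX$ with $\|G(b,S)-p(c)\|\leq\epsilon$. If $X$ is one-dimensional, Lemma \ref{thin} gives a barrier $L$ with $\diam p(L)\leq\epsilon$, and by \eqref{between} any $c\in L$ will do.

If $X$ is planar, take a cover of $\mathbb R$ of order at most two by open intervals of length $\epsilon$, and pull it back to $X$ by the $i$th coordinate. Lemma \ref{thin} gives barriers $L_1,L_2$ with $\diam p_i(L_i)\leq\epsilon$ for $i=1,2$. They intersect by Lemma \ref{linked}, and by \eqref{between} any $c\in L_1\cap L_2$ will do.

(\ref{ends}) Apply \eqref{between} to the barrier $\cl(\{a\})$ in the first case and to $\cl(\{b\})$ in the second. The map $p$ is constant on each.

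(\ref{invariant}) The isometry $u$ carries the barriers for $(b,S)$ onto those for $(ub,uS)$, and it preserves $p$.

(\ref{lipschitz}) Let $L$ be a barrier for $(b,S)$ and put $L'=\cl\bigl(\cN_\epsilon(L)\bigr)$. This set is connected because balls are connected, and it meets $S'$ because $L$ meets $S$. Let $C$ be a bridge for $(b',S')$ and choose $s'\in C\cap S'$. Then $C\cup B_\epsilon(b')\cup B_\epsilon(s')$ is a bridge for $(b,S)$, so it meets $L$. It lies in $\cN_\epsilon(C)$, so $C$ meets $L'$. Thus $L'$ is a barrier for $(b',S')$, and
\[
G_i(b',S')\leq\sup p_i(L')\leq\sup p_i(L)+\epsilon.
\]
Take the infimum over $L$, and then exchange the roles of the two pairs.
\end{proof}

\section{From the fundamental group to the homotopy type}

\begin{defn}
For a path $\alpha$, let $\widehat\alpha$ denote the change of base point isomorphism $[\lambda]\mapsto[\overline\alpha*\lambda*\alpha]$. Following \cite{Kent}, we call maps $f,g:Y\to X$ \emph{conjugate by a path} if $g_*=\widehat\alpha\circ f_*$ on $\pi_1(Y,y_0)$ for some $y_0\in Y$ and some path $\alpha$ from $f(y_0)$ to $g(y_0)$.
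\end{defn}

To let the set $S$ grow at a uniform rate, we want the domain to be a \emph{length space}, that is, a metric space in which distance is the infimum of lengths of paths. Bing \cite{Bing} and Moise \cite{Moise} proved that every Peano continuum has such a metric. The following elementary substitute, which uses the familiar graph on a sequence of nets, is all we need.

\begin{lem}\label{retract}
Every Peano continuum $Y$ is a retract of a compact length space.
\end{lem}

\begin{proof}
Assume $\diam Y\leq1$. Choose finite sets $A_0\subset A_1\subset\cdots\subset Y$ with every point of $Y$ within $2^{-n}$ of $A_n$. For every $n$ and all distinct $v,w\in A_n$ with $d(v,w)\leq4\cdot2^{-n}$, attach to $Y$ an edge of length $d(v,w)$ joining $v$ to $w$. The glued metric $d$ on the resulting space $Z$ extends that of $Y$. The lengths of the edges tend to zero, so $Z$ is compact. Since $Y$ is uniformly locally path connected, we can send the edges to paths in $Y$ with the same endpoints and with diameters tending to zero. This retracts $Z$ onto $Y$.

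Let $y,y'\in Y$ with $2^{-n}<d(y,y')\leq2^{1-n}$. For $k\geq n$ choose $v_k,v_k'\in A_k$ within $2^{-k}$ of $y,y'$ respectively. Consecutive terms of $\dots,v_{n+1},v_n,v_n',v_{n+1}',\dots$ are equal or joined by an edge. This gives a path from $y$ to $y'$ of length at most
\[
4\cdot2^{-n}+2\sum_{k\geq n}3\cdot2^{-k-1}=10\cdot 2^{-n}<10\,d(y,y').
\]
Hence the length metric of $Z$ lies between $d$ and $10d$, and it defines the same topology.
\end{proof}

\begin{thm}\label{homotopic maps}
Let $Y$ be a Peano continuum and let $X$ be a compact metric space that is planar or one-dimensional. Two maps $f,g:Y\to X$ are homotopic if and only if they are conjugate by a path.
\end{thm}

\begin{proof}
Homotopic maps are conjugate by the track of the base point. Conversely, suppose that $g_*=\widehat\alpha\circ f_*$, where $\alpha$ runs from $x_0=f(y_0)$ to $g(y_0)$. If $r:Z\to Y$ is a retraction, then $f\circ r$ and $g\circ r$ are also conjugate by $\alpha$, and a homotopy between them restricts to one between $f$ and $g$. By Lemma \ref{retract} we may therefore assume that $Y$ is a compact length space.

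Join two copies of $Y$ by a unit segment to form
\[
W=\bigl(Y\times\{0,1\}\bigr)\cup\bigl(\{y_0\}\times I\bigr),
\]
with the sum metric of $Y\times I$. Let $\varphi:W\to X$ be $f$ on $Y\times\{0\}$, $g$ on $Y\times\{1\}$, and $\alpha$ on the segment. For a path $\beta$ in $Y$ from $y_0$ to $y$ and for $t\geq0$, put
\begin{gather*}
a_\beta=[f\circ\beta],\qquad b_\beta=[\alpha*(g\circ\beta)],\\
S_\beta(t)=\bigl\{a_\beta\cdot(\varphi\circ\sigma)\mid\sigma\text{ is a path in }W\text{ from }(y,0)\text{ of length at most }t\bigr\}.
\end{gather*}
The set $S_\beta(t)\subset\tX$ is a union of lifted paths starting at $a_\beta$, so it is connected. With $T=2\diam Y+3$, we claim that
\[
F(y,t)=G\bigl(b_\beta,S_\beta(t)\bigr),\qquad 0\leq t\leq T,
\]
is a homotopy from $f$ to $g$. Its values lie in $X$ by Proposition \ref{gate}(\ref{inX}).

\emph{$F$ is well defined.} Let $\beta'$ be another path from $y_0$ to $y$, and put $\lambda=\beta'*\overline\beta$ and $u=[f\circ\lambda]$. Then $a_{\beta'}=ua_\beta$, so $S_{\beta'}(t)=uS_\beta(t)$. By hypothesis $[\alpha*(g\circ\lambda)]=[(f\circ\lambda)*\alpha]$, so $b_{\beta'}=ub_\beta$ as well. Now apply Proposition \ref{gate}(\ref{invariant}).

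\emph{$F$ starts at $f$ and ends at $g$.} Choose $\beta$ of length at most $\diam Y+1$. Let $\sigma$ run backwards along $\beta$ in $Y\times\{0\}$, across the segment, and forwards along $\beta$ in $Y\times\{1\}$. Its length is at most $T$, so $b_\beta=a_\beta\cdot(\varphi\circ\sigma)\in S_\beta(T)$. Also $S_\beta(0)=\{a_\beta\}$. Proposition \ref{gate}(\ref{ends}) gives $F(y,0)=f(y)$ and $F(y,T)=g(y)$.

\emph{$F$ is continuous.} Given $\epsilon>0$, choose $\delta>0$ so that $\varphi$ takes sets of diameter less than $\delta$ to sets of diameter less than $\epsilon$. Suppose that $d(y,y')+|t-t'|<\delta$. Join $y$ to $y'$ by a path $\eta$ of length less than $\delta-|t-t'|$, and put $\beta'=\beta*\eta$. Then $b_{\beta'}=b_\beta\cdot(g\circ\eta)$, so $d(b_\beta,b_{\beta'})<\epsilon$.

Regard $\eta$ as a path in $Y\times\{0\}$. Every point of $S_{\beta'}(t')$ has the form $a_\beta\cdot\bigl(\varphi\circ(\eta*\sigma)\bigr)$, where $\eta*\sigma$ has length less than $t+\delta$. We can shorten $\eta*\sigma$ to length at most $t$ by deleting a final piece of length less than $\delta$, and this moves the point by less than $\epsilon$. Thus $S_{\beta'}(t')\subset\cN_\epsilon\bigl(S_\beta(t)\bigr)$. The same argument with $\overline\eta$ gives $S_\beta(t)\subset\cN_\epsilon\bigl(S_{\beta'}(t')\bigr)$. By Proposition \ref{gate}(\ref{lipschitz}), $\|F(y,t)-F(y',t')\|\leq\epsilon$.
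\end{proof}

\begin{proof}[Proof of Corollary \ref{aspherical}]
Let $f$ be a map from $\mathbb S^n$, $n\geq2$, into such a space. Its image $X$ is compact and is planar or one-dimensional. Since $\mathbb S^n$ is simply connected, $f:\mathbb S^n\to X$ is conjugate to a constant map by a constant path. So $f$ is nullhomotopic by Theorem \ref{homotopic maps}.
\end{proof}

To pass from maps to spaces we quote the realization theorem on which \cite{Kent} also relies. It is due to Eda \cite{Eda10} when both spaces are one-dimensional, to Conner and Kent \cite{CK} when the domain is one-dimensional and the target planar, and to Kent \cite{Kent18} when the domain is planar.

\begin{thm}[Eda; Conner and Kent; Kent]\label{realization}
Let each of $X$ and $Y$ be a planar or one-dimensional Peano continuum. For every homomorphism $\psi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ there are a map $f:X\to Y$ and a path $\alpha$ from $y_0$ to $f(x_0)$ such that $f_*=\widehat\alpha\circ\psi$.
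\end{thm}

\begin{proof}[Proof of Theorem \ref{B}]
A homotopy equivalence induces an isomorphism of fundamental groups. Conversely, let $X$ and $Y$ be planar or one-dimensional Peano continua with isomorphic fundamental groups. Theorem \ref{realization} gives a map $f:X\to Y$ for which $f_*:\pi_1(X,x_0)\to\pi_1\bigl(Y,f(x_0)\bigr)$ is an isomorphism. Applied to $f_*^{-1}$, it gives a map $g:Y\to X$ and a path $\alpha$ from $x_0$ to $g(f(x_0))$ with $g_*=\widehat\alpha\circ f_*^{-1}$. Then
\[
(g\circ f)_*=\widehat\alpha\ \text{ on }\pi_1(X,x_0),\qquad (f\circ g)_*=\widehat{f\circ\alpha}\ \text{ on }\pi_1\bigl(Y,f(x_0)\bigr).
\]
Each composite is thus conjugate by a path to an identity map, and is homotopic to it by Theorem \ref{homotopic maps}.
\end{proof}

\end{document}
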